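# A short proof of the existence of the global attractor for the two-dimensional nonlocal Cahn–Hilliard–Navier–Stokes system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frigeri and Grasselli proved, by Ball's energy method, that the weak solutions of the two-dimensional nonlocal Cahn–Hilliard–Navier–Stokes system form a generalized semiflow with a global attractor. We give a simpler proof under the same hypotheses. We apply the tangent inequality for the energy at one well-chosen time. This shows that, at positive times, the distance between two solutions in the dual of $H^1$ controls their distance in the phase space, with an explicit modulus. Compactness then follows from the Arzelà–Ascoli theorem, and the attractor is an intersection of nested compact sets. The only fact about the system that we quote is the existence of weak solutions.

## 1. Introduction

### Setting

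Let $\Omega\subset\mathbb R^2$ be a bounded smooth domain. We study
$$
\begin{aligned}
&\varphi_t+u\cdot\nabla\varphi=\Delta\mu,\qquad \mu=a\varphi-J*\varphi+F'(\varphi),\\
&u_t-\operatorname{div}(2\nu(\varphi)Du)+(u\cdot\nabla)u+\nabla\pi=\mu\nabla\varphi+h,\qquad \operatorname{div}u=0,
\end{aligned}
$$
with $u=0$ and $\partial_n\mu=0$ on $\partial\Omega$. Here $Du$ is the symmetric gradient, $(J*\varphi)(x)=\int_\Omega J(x-y)\varphi(y)\,dy$, and $a=J*1$.

Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2(\Omega)$ norm and inner product. Let $V_{div}$ be the space of divergence-free fields in $H_0^1(\Omega)^2$, and let $G_{div}$ be its closure in $L^2$. Put
$$\mathbb H=G_{div}\times L^2(\Omega),\qquad \mathbb V=V_{div}\times H^1(\Omega),$$
with the $L^2$ and $H^1$ norms respectively. The embeddings $\mathbb V\subset\mathbb H\subset\mathbb V'$ are dense and compact. We denote the norm of $\mathbb V'$ by $\|\cdot\|_*$.

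Throughout, $h\in V_{div}'$ is independent of time, and we assume the hypotheses of [7, Theorem 3], keeping their labels.

- **(A1)** $J\in W^{1,1}(\mathbb R^2)$ is even, and $a\ge0$.
- **(A2)** $\nu$ is locally Lipschitz, and $0<\nu_1\le\nu\le\nu_2$.
- **(A3)** $F\in C^{2,1}_{loc}(\mathbb R)$, and $F''(s)+a(x)\ge c_0>0$.
- **(A5)** $|F'(s)|^p\le c_3|F(s)|+c_4$ for some $p\in(1,2]$, $c_3>0$, $c_4\ge0$.
- **(A6)** $F''(s)+a(x)\ge c_7|s|^{2q}-c_8$ for some $q,c_7,c_8>0$.

Set $r=2+2q>2$ and fix $m\ge0$. The phase space and its metric are
$$X=\Big\{z=[u,\varphi]\in\mathbb H:\ F(\varphi)\in L^1(\Omega),\ \Big|\int_\Omega\varphi\Big|\le m\Big\},$$
$$\mathbf d(z_1,z_2)=\|u_1-u_2\|+\|\varphi_1-\varphi_2\|+\Big|\int_\Omega F(\varphi_1)-\int_\Omega F(\varphi_2)\Big|^{1/2}.$$
The energy $E:\mathbb H\to(-\infty,\infty]$ and its sublevel sets in $X$ are
$$E(z)=\tfrac12\|u\|^2+\tfrac12(a\varphi-J*\varphi,\varphi)+\int_\Omega F(\varphi),\qquad B_R=\{z\in X:E(z)\le R\}.$$

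A *weak solution* on $[0,T]$ is a function $z=[u,\varphi]\in C([0,T];\mathbb V')$ with $z(0)\in X$ such that
$$z\in L^\infty(0,T;G_{div}\times L^r(\Omega))\cap L^2(0,T;\mathbb V),\qquad z'\in L^\sigma(0,T;\mathbb V')\quad(1<\sigma<2),$$
$$\mu:=a\varphi-J*\varphi+F'(\varphi)\in L^2(0,T;H^1(\Omega)),$$
and, for a.e. $t$ and all $[v,\psi]\in\mathbb V$,
$$
\begin{aligned}
\langle z',[v,\psi]\rangle={}&-(2\nu(\varphi)Du,Dv)+(u\otimes u,\nabla v)-(\varphi v,\nabla\mu)+\langle h,v\rangle\\
&-(\nabla\mu,\nabla\psi)+(\varphi u,\nabla\psi).
\end{aligned}\tag{1}
$$
This is [7, Definition 2]. No energy inequality is assumed. Let $\mathcal G$ be the set of all functions on $[0,\infty)$ that are weak solutions on every $[0,T]$.

Following Ball [2], $\mathcal G$ is a *generalized semiflow* on $X$ if its elements take values in $X$ and the following hold.

- **(H1)** Every point of $X$ is the initial value of some $z\in\mathcal G$.
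- **(H2)** If $z\in\mathcal G$ and $\tau\ge0$, then $z(\cdot+\tau)\in\mathcal G$.
- **(H3)** If $z_1,z_2\in\mathcal G$ and $z_2(0)=z_1(\tau)$, then $z_1|_{[0,\tau]}$ followed by $z_2(\cdot-\tau)$ is in $\mathcal G$.
- **(H4)** If $z_n\in\mathcal G$ and $z_n(0)\to z_0$ in $X$, then a subsequence converges in $X$, at every $t\ge0$, to some $z\in\mathcal G$ with $z(0)=z_0$.

Put $S(t)B=\{z(t):z\in\mathcal G,\ z(0)\in B\}$. A *global attractor* is a compact set $\mathcal A\subset X$ such that $S(t)\mathcal A=\mathcal A$ for all $t\ge0$ and $\operatorname{dist}(S(t)B,\mathcal A)\to0$ as $t\to\infty$ for every bounded $B\subset X$. Here $\operatorname{dist}$ is the Hausdorff semidistance for $\mathbf d$.

**Theorem 1** (Frigeri–Grasselli [7, Proposition 3 and Theorem 3]). *$\mathcal G$ is a generalized semiflow on $X$, and it has a global attractor.*

### Previous work

The proof in [7] takes three results from Colli, Frigeri and Grasselli [4]: existence of weak solutions, the energy identity, and a dissipative estimate. It then extracts a limit from a sequence of solutions and proceeds in four steps.

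1. For (H4), it proves convergence of the energies by passing to the limit in the energy identity, using weak lower semicontinuity of the energy and of the dissipation.
2. For compactness, it proves convergence of the energies a second time. The polynomial growth of $F$ and the Aubin–Lions lemma in $L^2(0,T;L^{p'})$ give it at almost every time, and a monotonicity argument extends it to all positive times.
3. It upgrades weak convergence and convergence of the energies to convergence in $X$.
4. It applies Ball's abstract attractor theorem.

Ball's approach was later applied to singular potentials [8] and degenerate mobilities [10]. Regularization of weak solutions was proved in [9], for constant viscosity and an $L^2$ force. Uniqueness for constant viscosity, and exponential attractors, were obtained in [6]. Both [6] and [9] take the existence of the global attractor from [7]. I know of no other proof of Theorem 1 in its full generality.

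### What is new

We replace steps 1–3 by a direct proof of one a priori estimate. For $0<\delta<1$ put $\omega(\delta)=(\log(1/\delta))^{-1/2}$.

**Theorem 2.** *For every $R$ there is a constant $C_R$ with the following property. If $z_1,z_2\in\mathcal G$ start in $B_R$, $0<\delta<1$, $t\ge\delta$, and $\|z_1(t)-z_2(t)\|_*\le\delta$, then*
$$\|z_1(t)-z_2(t)\|^2+|E(z_1(t))-E(z_2(t))|\le C_R\,\omega(\delta).$$

Its proof uses no sequence of solutions and no equation for $z_1-z_2$. It gives (H4) and compactness together, and step 4 reduces to intersecting nested compact sets. We need neither the Aubin–Lions lemma nor weak lower semicontinuity, and the growth condition (A5) enters only through the existence theorem.

The new argument is in Sections 3 and 5. Section 4 reproves the energy identity and the dissipative estimate from the same tangent inequality. So, apart from textbook facts on Sobolev spaces [12], we quote only the following.

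**Existence** ([4, Theorem 1 and Corollary 1]; restated with variable viscosity in [6, Theorem 1]). *For every $z_0\in X$ and $T>0$ there is a weak solution on $[0,T]$ with $z(0)=z_0$.*

The individual devices are classical. The choice of time in Lemma 4 is the pigeonhole argument of the Courant–Lebesgue lemma [5]. Squeezing difference quotients between tangent inequalities is the usual way to prove chain rules for convex functionals [1, 3]. Comparison with constant states is standard for Cahn–Hilliard equations [7, 11]. The bound on $(J*w,w)$ in Lemma 3 appears in [7, Section 4].

## 2. Routine facts

The positive constants $c,C$ depend only on $\Omega,J,F,\nu,h,m$ and may change from line to line. The constants $C_R$ may also depend on $R$.

**The energy.** Young's convolution inequality gives $a\in W^{1,\infty}(\Omega)$ and $\|J*w\|_{H^1}\le C\|w\|$. Integrating (A6) twice gives $F(s)\ge c|s|^r-C$. Since $r>2$,
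$$E(z)\ge c\big(\|u\|^2+\|\varphi\|_{L^r}^r\big)-C.\tag{2}$$
Moreover, $E$ is the sum of $\int_\Omega F(\varphi)$ and a continuous quadratic form on $\mathbb H$. Therefore:

- $E$ is lower semicontinuous for the norm of $\mathbb H$, by Fatou's lemma, so $B_R$ is closed in $\mathbb H$.
- A subset of $X$ is bounded if and only if it lies in some $B_R$.
- Convergence in $X$ means convergence in $\mathbb H$ together with convergence of $E$.

**The equation.** For a weak solution put $\xi=[u,\mu]\in L^2(0,T;\mathbb V)$. For $v\in V_{div}$, the Ladyzhenskaya, Hölder and Sobolev inequalities give
$$\|v\|_{L^4}^2\le C\|v\|\|\nabla v\|,\qquad \|\varphi v\|\le C\|\varphi\|_{L^r}\|\nabla v\|.$$
Hence (1) implies
$$\|z'\|_*\le C\big(1+\|u\|+\|\varphi\|_{L^r}\big)\|\nabla\xi\|+C.\tag{3}$$
In particular, $z\in L^2(0,T;\mathbb V)\cap H^1(0,T;\mathbb V')\subset C([0,T];\mathbb H)$.

Testing (1) with $[0,1]$ shows that $\int_\Omega\varphi$ is constant. Now test with $\xi$. The two coupling terms cancel, $(u\otimes u,\nabla u)=0$, and $2\|Du\|^2=\|\nabla u\|^2$. Thus
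$$\langle z',\xi\rangle=-2\|\sqrt{\nu(\varphi)}Du\|^2-\|\nabla\mu\|^2+\langle h,u\rangle\le-c\|\nabla\xi\|^2+C.\tag{4}$$

## 3. The tangent inequality and the choice of time

**Lemma 3.** *Let $z=[u,\varphi]\in\mathbb H$, and suppose that $\mu=a\varphi-J*\varphi+F'(\varphi)$ is in $L^2(\Omega)$. Put $\xi=[u,\mu]$ and $\kappa=\min\{1/2,c_0/4\}$. Then*
$$E(z)+\kappa\|z-y\|^2\le E(y)+(\xi,z-y)+C\|z-y\|_*^2\qquad\text{for all }y\in\mathbb H.\tag{5}$$
*In particular, taking $y=0$ shows that $E(z)<\infty$.*

*Proof.* Write $y=[v,\psi]$, $w=\varphi-\psi$ and $g(x,s)=F(s)+\frac12a(x)s^2$. Since $\partial_s^2g\ge c_0$ and $J$ is even,
$$
\begin{aligned}
\tfrac12\|u\|^2+\tfrac12\|u-v\|^2&=\tfrac12\|v\|^2+(u,u-v),\\
\int_\Omega g(x,\varphi)+\tfrac{c_0}2\|w\|^2&\le\int_\Omega g(x,\psi)+(F'(\varphi)+a\varphi,w),\\
-\tfrac12(J*\varphi,\varphi)&=-\tfrac12(J*\psi,\psi)-(J*\varphi,w)+\tfrac12(J*w,w).
\end{aligned}
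$$
Add the three lines and use
$$\tfrac12(J*w,w)\le\tfrac12\|J*w\|_{H^1}\|z-y\|_*\le\tfrac{c_0}4\|w\|^2+C\|z-y\|_*^2.\qquad\square$$

At a prescribed time $t$ we have no bound on $\xi(t)$, so we apply (5) at a nearby time $s$. The error is of order $|t-s|^{1/2}\|\xi(s)\|_{\mathbb V}$. It must be small for some $s$, because $\|\xi\|_{\mathbb V}^2$ is integrable and $1/|t-s|$ is not.

**Lemma 4.** *Let $z\in\mathcal G$ and $0<\delta<1$. Let $I\subset(0,\infty)$ be either $(t-\delta,t)$ or $(t,t+\delta)$, and let $M\ge1$ satisfy $\int_I(\|\xi\|_{\mathbb V}^2+\|z'\|_*^2)\le M$. Then, for all $s$ in a subset of $I$ of positive measure,*
$$E(z(s))+\kappa\|z(s)-y\|^2\le E(y)+CM\omega(\delta)\tag{6}$$
*for every $y\in\mathbb H$ with $\|y-z(t)\|_*\le\delta$.*

*Proof.* Let $I'=\{s\in I:|t-s|>\delta^2\}$. Since $\int_{I'}|t-s|^{-1}ds=\omega(\delta)^{-2}$, we have
$$|t-s|\,\|\xi(s)\|_{\mathbb V}^2\le M\omega(\delta)^2$$
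on a subset of $I'$ of positive measure; otherwise $\int_{I'}\|\xi\|_{\mathbb V}^2>M$. For such $s$,
$$\|z(s)-y\|_*\le\|z(s)-z(t)\|_*+\delta\le2(M|t-s|)^{1/2}.$$
Hence $(\xi(s),z(s)-y)\le2M\omega(\delta)$ and $\|z(s)-y\|_*^2\le4M\delta\le4M\omega(\delta)$. Insert these bounds in (5). $\square$

## 4. The energy identity and an absorbing set

For $z\in\mathcal G$ write $\mathcal E(t)=E(z(t))$.

**Lemma 5.** *The function $\mathcal E$ is finite and locally absolutely continuous on $[0,\infty)$, and*
$$\mathcal E'=\langle z',\xi\rangle\le-c\|\nabla\xi\|^2+C\qquad\text{a.e.}\tag{7}$$

*Proof.* The function $\mathcal E$ is lower semicontinuous and bounded below. By (5) with $y=0$, it is integrable on every $(0,T)$.

For $\tau>0$ put $\partial^\tau f=(f(\cdot+\tau)-f)/\tau$. Apply (5) to $z(s)$ and $z(s+\tau)$ in both orders. This gives, almost everywhere,
$$\langle\partial^\tau z,\xi\rangle-C\tau\|\partial^\tau z\|_*^2\ \le\ \partial^\tau\mathcal E\ \le\ \langle\partial^\tau z,\xi(\cdot+\tau)\rangle+C\tau\|\partial^\tau z\|_*^2.$$
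As $\tau\to0$, we have $\partial^\tau z\to z'$ in $L^2(0,T;\mathbb V')$ and $\xi(\cdot+\tau)\to\xi$ in $L^2(0,T;\mathbb V)$. So both bounds tend to $\langle z',\xi\rangle$ in $L^1(0,T)$. Thus $\mathcal E$ agrees a.e. with a locally absolutely continuous function $\widetilde{\mathcal E}$ on $[0,\infty)$ whose derivative is $\langle z',\xi\rangle$.

Fix any $t\ge0$. Lemma 4 with $I=(t,t+\delta)$, $y=z(t)$ and $\delta\to0$ gives times $s_j\to t$ with $\widetilde{\mathcal E}(s_j)=\mathcal E(s_j)\le\mathcal E(t)+o(1)$. Therefore
$$\widetilde{\mathcal E}(t)\le\mathcal E(t)\le\liminf_j\mathcal E(s_j)=\widetilde{\mathcal E}(t).$$
So $\mathcal E=\widetilde{\mathcal E}$ everywhere. The inequality in (7) is (4). $\square$

**Lemma 6.** *There are $k,R_0>0$ such that every $z\in\mathcal G$ satisfies*
$$\mathcal E(t)\le R_0+(\mathcal E(0)-R_0)e^{-kt}\qquad(t\ge0).\tag{8}$$
*If $R\ge R_0$ and $z(0)\in B_R$, then for all $t\ge0$ we have $z(t)\in B_R$ and*
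$$\int_t^{t+1}\big(\|\xi\|_{\mathbb V}^2+\|z'\|_*^2+\|z\|_{\mathbb V}^2\big)\le C_R.\tag{9}$$

*Proof.* Let a bar denote the mean over $\Omega$. In (5) take the constant states $y=[0,\bar\varphi\pm1]$. For these, $E(y)=|\Omega|F(\bar\varphi\pm1)\le C$ and
$$(\xi,z-y)=\|u\|^2+(\mu-\bar\mu,\varphi)\mp|\Omega|\bar\mu.$$
By Poincaré's inequality, at almost every time,
$$\mathcal E+|\Omega||\bar\mu|\le C\big(1+\|u\|^2+\|\varphi\|^2+\|\varphi\|\|\nabla\mu\|\big).\tag{10}$$
By (2) and $r>2$, the right side is at most $\frac12\mathcal E+C(1+\|\nabla\xi\|^2)$. Hence $\mathcal E\le C(1+\|\nabla\xi\|^2)$, and (7) gives $\mathcal E'\le-k(\mathcal E-R_0)$ for suitable $k,R_0>0$. This proves (8).

Now let $R\ge R_0$ and $z(0)\in B_R$. Then $z(t)\in B_R$ by (8), so $\|u\|+\|\varphi\|_{L^r}\le C_R$ by (2). Integrating (7) gives $\int_t^{t+1}\|\nabla\xi\|^2\le C_R$, and (10) gives $|\bar\mu|\le C_R(1+\|\nabla\mu\|)$. With Poincaré's inequality and (3), this bounds the first two terms of (9).

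At almost every time, both $\varphi$ and $F'(\varphi)=\mu-a\varphi+J*\varphi$ lie in $H^1(\Omega)$. The chain rule on almost every coordinate line gives
$$(F''(\varphi)+a)\nabla\varphi=\nabla\mu-\varphi\nabla a+\nabla J*\varphi.$$
So $c_0\|\nabla\varphi\|\le\|\nabla\mu\|+C\|\varphi\|$, which bounds the third term. $\square$

## 5. Proof of Theorem 2

We may assume $R\ge R_0$. Apply Lemma 4 to $z_1$ on $(t-\delta,t)$, with $M=C_R$ from (9), and fix one of the resulting times $s$. By (7), $E(z_1(t))\le E(z_1(s))+C\delta$. Since $\delta\le\omega(\delta)$, (6) gives
$$E(z_1(t))+\kappa\|z_1(s)-y\|^2\le E(y)+C_R\,\omega(\delta)$$
for both $y=z_1(t)$ and $y=z_2(t)$. Add these two inequalities and use $\|\alpha\|^2+\|\beta\|^2\ge\frac12\|\alpha-\beta\|^2$:
$$E(z_1(t))-E(z_2(t))+\tfrac\kappa2\|z_1(t)-z_2(t)\|^2\le C_R\,\omega(\delta).$$
The same holds with $z_1$ and $z_2$ exchanged, which proves the theorem. $\square$

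## 6. Proof of Theorem 1

**Lemma 7.** *Let $R\ge R_0$, and let $z_n\in\mathcal G$ start in $B_R$. Then there is $z\in\mathcal G$ starting in $B_R$ such that, along a subsequence, $z_n(0)\to z(0)$ in $\mathbb V'$ and $z_n(t)\to z(t)$ in $X$ for every $t>0$.*

*Proof.* The $z_n$ take values in $B_R$, which is relatively compact in $\mathbb V'$. They are equicontinuous in $\mathbb V'$ by (9). By the Arzelà–Ascoli theorem, a subsequence converges to some $z=[u,\varphi]$ in $C([0,T];\mathbb V')$ for every $T$.

For each $t>0$, Theorem 2 shows that $z_n(t)$ is Cauchy in $\mathbb H$. Hence $z_n(t)\to z(t)$ in $\mathbb H$, and $z(t)\in B_R$. By dominated convergence, $z_n\to z$ in $L^2(Q_T)$, where $Q_T=\Omega\times(0,T)$.

We check that $z\in\mathcal G$. By (9), along a further subsequence and for every $T$, we have $\varphi_n\to\varphi$ a.e. in $Q_T$ and
$$z_n\rightharpoonup z\ \text{ in }L^2(0,T;\mathbb V)\cap H^1(0,T;\mathbb V'),\qquad \mu_n\rightharpoonup\mu\ \text{ in }L^2(0,T;H^1(\Omega)).$$
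The functions $F'(\varphi_n)=\mu_n-a\varphi_n+J*\varphi_n$ converge both a.e. and weakly in $L^2(Q_T)$. The two limits agree, so $\mu=a\varphi-J*\varphi+F'(\varphi)$. Also $\nu(\varphi_n)\to\nu(\varphi)$ in $L^2(Q_T)$, by dominated convergence. Each of
$$\nu(\varphi_n)Du_n,\qquad u_n\otimes u_n,\qquad \varphi_n\nabla\mu_n,\qquad \varphi_nu_n$$
is thus a product of a strongly and a weakly convergent sequence in $L^2(Q_T)$, and converges weakly in $L^1(Q_T)$ to the product of the limits. So $z$ satisfies (1) for test functions smooth on $\overline\Omega$, and by density for all of $\mathbb V$. Since $z\in C([0,T];\mathbb H)$ and $B_R$ is closed in $\mathbb H$, also $z(0)\in B_R$. Thus $z\in\mathcal G$.

Finally, Theorem 2 applied to $z_n$ and $z$ gives $z_n(t)\to z(t)$ in $X$ for every $t>0$. $\square$

**The semiflow.** By Lemma 5 and conservation of mass, every $z\in\mathcal G$ takes values in $X$. Properties (H2) and (H3) then follow from the definition of a weak solution. Lemma 7 gives (H4), because a convergent sequence in $X$ lies in some $B_R$.

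For (H1), take a weak solution on $[0,2]$ from the existence theorem. By Lemma 3 and conservation of mass, it lies in $X$ at some time in $(1,2)$. Restart from that time, concatenate, and repeat.

**The attractor.** By (H2) and (H3), $S(t+s)=S(t)S(s)$. Put
$$B=B_{R_0+1},\qquad K_t=S(t)B\quad(t>0),\qquad \mathcal A=\bigcap_{t>0}K_t.$$
By (8), $S(t)B\subset B$ for all $t\ge0$, and every bounded $B'\subset X$ satisfies $S(t_0)B'\subset B$ for some $t_0$. The sets $K_t$ are therefore nonempty and decreasing. They are compact in $X$ by Lemma 7. Hence $\mathcal A$ is nonempty and compact.

*Attraction.* For $\varepsilon>0$, the compact sets $\{y\in K_t:\mathbf d(y,\mathcal A)\ge\varepsilon\}$ decrease and have empty intersection, so they are empty for large $t$. Thus $\operatorname{dist}(K_t,\mathcal A)\to0$. Since $S(t)B'\subset K_{t-t_0}$ for $t>t_0$, the set $\mathcal A$ attracts every bounded $B'$.

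*Invariance.* Fix $s\ge0$. We have $S(s)\mathcal A\subset\bigcap_{t>0}K_{t+s}=\mathcal A$. Conversely, let $y\in\mathcal A$. For each $n\ge1$ we have $y\in K_{n+s}=S(s)K_n$, so $y=z_n(s)$ for some $z_n\in\mathcal G$ with $z_n(0)\in K_n$. A subsequence of $z_n(0)$ converges in the compact set $K_1$, and its limit $z_0$ lies in every $K_t$, hence in $\mathcal A$. By (H4) there is $z\in\mathcal G$ with $z(0)=z_0$ and $z(s)=y$. So $y\in S(s)\mathcal A$.

Thus $\mathcal A$ is a global attractor, and Theorem 1 is proved. $\square$

Since $\mathcal A$ is closed and attracts every bounded invariant set, it contains every such set. It is therefore the unique global attractor and the maximal compact invariant set.
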